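# Weighted geometric set cover within $1+\varepsilon$ in time $n^{\operatorname{poly}(\log\log n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $\varepsilon>0$, we give a deterministic $(1+\varepsilon)$-approximation for minimum-weight set cover and hitting set, for halfspaces in $\mathbb R^3$ and for arbitrary disks in the plane. It runs in time $n^{O((\log\log n)^3)}$. The best previous bound was $n^{(\log n)^{O(1)}}$.

## 1. Introduction

We are given points and weighted halfspaces in $\mathbb R^3$, $n$ in total, and want a minimum-weight family of halfspaces covering the points. The best previous results are as follows.

- For unit weights, local search gives a polynomial-time approximation scheme (PTAS) (Mustafa and Ray [12]).
- For arbitrary weights, quasi-uniform sampling gives a constant factor (Varadarajan [14]; Chan, Grant, Könemann and Sharpe [4]). Chan and He [5] achieve a constant factor in near-linear expected time.
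- For weighted *unit* disks, there is a PTAS (Li and Jin [9]).
- For weighted halfspaces, and even for weighted disks, the fastest known approximation scheme takes time $n^{(\varepsilon^{-1}\log n)^{O(1)}}$ (Mustafa, Raman and Ray [11]).

We improve the exponent in the last result exponentially. Running times omit a factor polynomial in the bit length of the input.

**Theorem 1.** Let $0<\varepsilon\le 1/2$ and $\lambda=\log(\varepsilon^{-1}\log n)$. Weighted set cover and weighted hitting set, for halfspaces in $\mathbb R^3$ or disks in $\mathbb R^2$, have a deterministic $(1+\varepsilon)$-approximation running in time
$$n^{O(\varepsilon^{-1}\log(1/\varepsilon)\,\lambda^3)}.$$

This falls short of a PTAS, whose existence remains open. Chuzhoy and Ene [6] obtained a running time of this form for unweighted independent set of rectangles, using methods specific to that problem.

**Overview.** The scheme of [11] follows the separator framework of Adamaszek, Har-Peled and Wiese [1]. It recursively cuts the unknown optimum by polygons with $k$ edges. Each cut loses about a $1/k$ fraction of the weight and there are $\log n$ levels, so $k$ must be at least logarithmic. A subproblem must also remember all earlier cuts. We remove both obstacles in four steps.

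1. By multiplicative weight updates, in the style of [3, 5], we learn a hierarchical partition of the plane that rarely cuts the light objects of the optimum.
2. We route separators along the boundaries of this partition. An object is then exposed to the $1/k$ loss for only $O(\lambda)$ levels.
3. Planarity lets almost all subproblems forget every cut older than $O(\lambda)$ levels, apart from two segments.
4. Subproblems where this fails are passed to a weaker approximation algorithm. LP duality shows that a constant fraction of the optimum escapes this fate. The excess in the approximation ratio therefore shrinks by a constant factor, and we iterate.

## 2. Preliminaries

### Known results

**(F1)** Weighted halfspace cover in $\mathbb R^3$ has a deterministic polynomial-time $c_0$-approximation relative to its standard LP relaxation, for an absolute constant $c_0\ge1$ [4].

**(F2)** A $\delta$-net of a weighted set system is a subset meeting every range that has more than a $\delta$ fraction of the total weight. Nets of size $O(\delta^{-1}\log\delta^{-1})$ exist when the VC-dimension is bounded [8]. If there are $Q\ge2$ ranges, the greedy algorithm finds a net of size $O(\delta^{-1}\log Q)$.

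**(F3)** Consider a plane triangulation with $s$ vertices and weighted faces, none having more than half the weight. In polynomial time one can find a simple cycle of length $O(\sqrt s)$ with at most $2/3$ of the weight on each side [10].

**(F4)** A planar graph with no $g\times g$ grid minor has treewidth $O(g)$ [13]. The treewidths of a plane graph and its dual differ by $O(1)$ [2]. A vertex-weighted graph of treewidth $t$ has at most $t+1$ vertices whose removal leaves components of at most half the total weight [7].

### Normal form

By homogeneous coordinates and the standard lifting of disks, every problem in Theorem 1 has the following form. Constraints $p$ and weighted objects $v$ are vectors in $\mathbb R^4$, and $v$ covers $p$ if $v\cdot p\ge0$.

Let $O$ be an inclusion-minimal optimum. We find it by enumeration if $|O|\le5$. Otherwise the cone $\{p:v\cdot p<0\ \forall v\in O\}$ is nonempty, by the theorems of Gordan and Carathéodory. A vector $o$ in the relative interior of one of its facets has $h\cdot o=0$ for one $h\in O$ and $v\cdot o<0$ for all other $v\in O$.

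Guess $h$, and guess the cell containing $o$ in the arrangement induced on $h^\perp$. There are polynomially many choices. Buy $h$, delete the constraints it covers, and delete the objects with $v\cdot o\ge0$. Choose coordinates with $o=e_3$ and $p_4=-h\cdot p$, and scale each constraint so that $p_4=1$.

Now a constraint is a **point** $(q,z)\in\mathbb R^2\times\mathbb R$. An **object** is an affine function $v$, which covers $(q,z)$ when $v(q)\ge z$. Let $X$ be the set of points and $S$ the set of objects. Keep only the cheapest of identical objects and the highest of points with the same projection $q$. After a shear, the projections have distinct first coordinates.

We may assume $1/n\le\varepsilon\le1/(24c_0)$, since brute force handles smaller $\varepsilon$. Guess the largest weight $w^*$ in the remaining optimum and discard heavier objects. The case $w^*=0$ is trivial. Otherwise round all weights up to positive multiples of $\varepsilon w^*/n$ and rescale. At the cost of a factor $1+\varepsilon$, the weights $w_v$ become integers in $[1,2n^2]$.

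To avoid boundary cases, we say that $(q,z)$ **lies over** an open polygonal set $R$ if $q+(\xi,\xi^2)\in R$ for all sufficiently small $\xi>0$. Fix an open triangle $\nabla$ containing all projections, and an open triangle $\Omega$ containing its closure.

### Parameters and the main proposition

Let $W_j=4n^3(2/3)^j$, and let $m=O(\log n)$ be least with $W_m<1$. With sufficiently large absolute constants, chosen in the order listed, set
$$r=\Theta(m^3/\varepsilon^2),\qquad \Lambda=\Theta(rm^2/\varepsilon),\qquad \Lambda'=8c_0m\Lambda,$$
$$k=\Theta(L^2/\varepsilon),\qquad L=\Theta(\log(m/\varepsilon)).$$
Here $r,k,L$ are integers. The constant in $L$ is chosen so that, for a sufficiently large absolute constant $c$,
$$r\le2^L\qquad\text{and}\qquad c\,(mk)^7\Lambda'(2/3)^L\le\varepsilon. \tag{1}$$

**Proposition 2.** Suppose $\mathcal A$ is a $(1+\beta)$-approximation for instances in normal form. Then there is an algorithm with ratio
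$$1+6\varepsilon+\Bigl(1-\frac1{4c_0}\Bigr)\beta .$$
It makes $n^{O(Lk)}$ calls to $\mathcal A$ on subsets of the points, and uses $n^{O(Lk)}$ additional deterministic time.

*Proof of Theorem 1.* Start from (F1) and apply Proposition 2 repeatedly. After $O(\log(1/\varepsilon))$ applications, $\beta\le25c_0\varepsilon$. The running time is $n^{O(Lk\log(1/\varepsilon))}$, and $Lk=O(\lambda^3/\varepsilon)$. Rescale $\varepsilon$ by a constant. ∎

The rest of the paper proves Proposition 2. Fix an optimum $O$ of the normalized instance, with weight $\mathrm{OPT}\le2n^3$. Compute an optimal dual solution $(y_p)_{p\in X}$, of value $Y$. Thus $y\ge0$, the points covered by any object $v$ have total dual value at most $w_v$, and
$$\mathrm{OPT}/c_0\le Y\le\mathrm{OPT}.$$
For an open polygonal set $C$, define
$$y_j(C)=\sum\{y_p:\ p\text{ lies over }C,\ y_p\le W_j\}.$$

## 3. Learning a hierarchy

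**Lemma 3.** Given a probability distribution $\mu$ on $S$, we can construct in polynomial time a hierarchy of open *cells*, a set $N\subseteq S$, a family of *pieces* for each object, and integers $0\le e(v)\le J=n^{O(1)}$, with these properties.

- **(H1)** The level-$0$ cell is $\Omega$. Each level-$j$ cell either is its own only child, or is divided into two children by a simple polygon with $O(r)$ edges. No cell is divided at levels $j\ge m$. Cells may be disconnected.
- **(H2)** Every level-$j$ cell with $j\le m$ satisfies $y_j(C)\le\Lambda W_j$.
- **(H3)** $w(N)\le\varepsilon\,\mathrm{OPT}$.
- **(H4)** Object $v$ has at most $1+e(v)$ pieces. They are disjoint open convex polygons in $\nabla$. Up to finitely many lines, they cover $\{q\in\nabla: v(q)>u(q)\ \forall u\in N\}$. If $w_v\le W_j$, each piece of $v$ lies in one level-$j$ cell.
- **(H5)** $\sum_v\mu(v)e(v)\le\varepsilon/4$.

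*Proof.* Initially $N=\emptyset$, $e=0$, and every object has the single piece $\nabla$. A piece of $v$ has weight $w_v$ and measure $\mu(v)$. We process the levels $j=0,\dots,m-1$. A level-$j$ cell $C$ is divided exactly when $y_j(C)>\Lambda W_{j+1}$, as follows.

*A net.* Call a piece in $C$ *light* if its weight is at most $W_j$. Let $M$ be the total measure of the light pieces. Each $(q,z)\in\mathbb R^3$ defines a range, consisting of the light pieces whose objects satisfy $v(q)>z$. There are $O(n^3)$ ranges. Take a $(1/r)$-net of size $O(rm)$ and add its objects to $N$.

Let $f$ be the upper envelope of these objects, with $f=-\infty$ if there are none. For every $q$, the light pieces whose objects satisfy $v(q)>f(q)$ have measure at most $M/r$.

*A polygon.* Each point counted in $y_j(C)$ contributes at most $W_j\le y_j(C)/2$. So two vertical lines split $\nabla$ into three parts, each carrying at most half of $y_j(C)$. Overlay these lines with the projected faces of $f$ in $\nabla$. Complete the result to a triangulation of $\overline\Omega$ with $O(rm)$ vertices, whose only vertices on $\partial\Omega$ are its corners.

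By (F3), there is a simple cycle $\gamma$ with $O(\sqrt{rm})$ edges and at most $\frac23y_j(C)$ on either side. Divide $C$ by $\gamma$. This preserves (H2).

*New pieces.* Replace each light piece $\pi$, with object $v$, by the convex set $\pi'=\{q\in\pi:v(q)>f(q)\}$. Discard it if it is empty.

Suppose $t$ edges of $\gamma$ meet $\pi'$. Cut $\pi'$ along $\gamma$. From each vertex of $\gamma$ in $\pi'$, also cut vertically in both directions until reaching $\gamma$ or $\partial\pi'$. This gives at most $1+O(t)$ convex pieces, each inside one child of $C$. Increase $e(v)$ by the number of these pieces minus one. This maintains (H4).

*Bounds.* If an edge of $\gamma$ meets $\pi'$, then $v>f$ at one of its endpoints, because $f$ is affine on that edge. So each edge meets trimmed pieces of total measure at most $2M/r$. Dividing $C$ therefore increases $\Phi=1+\sum_v\mu(v)e(v)$ by
$$O\bigl(M\sqrt{m/r}\bigr)\le \varepsilon M/(8m).$$
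The total measure of all pieces is at most $\Phi$. Hence at the end $\Phi\le(1+\varepsilon/(8m))^m\le1+\varepsilon/4$, which is (H5).

At most $Y/(\Lambda W_{j+1})$ cells are divided at level $j$, and each adds weight $O(rmW_j)$ to $N$. Thus $w(N)=O(rm^2Y/\Lambda)$, which gives (H3).

Only polynomially many cells are divided. Every piece is bounded by lines from a polynomial-size family: the sides of $\nabla$, the lines $v=u$, the lines supporting edges of the cycles, and the vertical lines through their vertices. These lines have polynomial bit length. Since the pieces of one object are disjoint, there are only polynomially many at any level. This bounds both $J$ and the running time, independently of $\mu$ apart from its bit length. ∎

Call a hierarchy **good** if $\sum_{v\in O}w_ve(v)\le\varepsilon\,\mathrm{OPT}$.

**Lemma 4.** In polynomial time we can list hierarchies of which at least one is good.

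*Proof.* Start with multiplicities $a_v=1$. In each round, apply Lemma 3 with $\mu$ proportional to $a$, and then multiply each $a_v$ by $1+e(v)/J$. By (H5), after $t$ rounds
$$\sum_va_v\le n\exp\bigl(t\varepsilon/(4J)\bigr).$$
Suppose no hierarchy so far is good. Since $\ln(1+x)\ge x/2$ on $[0,1]$,
$$\sum_{v\in O}w_v\ln a_v>t\varepsilon\,\mathrm{OPT}/(2J).$$
So some $a_v$ exceeds $\exp(t\varepsilon/(2J))$. This is impossible once $t\ge4J\varepsilon^{-1}\ln n$. ∎

The algorithm tries every listed hierarchy. For the analysis, fix a good one, and let $X'$ be the set of points not covered by $N$.

**Tiles.** For each $v\in O\setminus N$, intersect each piece of $v$ with
$$\{q: v(q)>u(q)\text{ for all }u\in(O\cup N)\setminus\{v\}\}.$$
The nonempty intersections are the *tiles*. Such a tile has object $v$ and weight $w_v$. Tiles are used only in the analysis. They satisfy:

- **(T1)** Tiles are disjoint open convex polygons, with total weight at most $(1+\varepsilon)\mathrm{OPT}\le W_0$.
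- **(T2)** A tile of weight at most $W_j$ lies in one level-$j$ cell.
- **(T3)** Every point of $X'$ lies over a tile whose object covers it.

For (T3), take the highest function of $O\cup N$ at the shifted projection of the point. By continuity it covers the point, so it is not in $N$, and (H4) applies.

## 4. Separators that follow the hierarchy

### A library of paths

Let $C$ be a level-$i$ cell with $i<m$. For each descendant $C'$ at level $i+L$, define its **zone** as the intersection of $\Omega$ with the open sides of the dividing polygons chosen on the way from $C$ to $C'$. The zones are disjoint, and the zone of $C'$ meets $C$ exactly in $C'$.

Let $\Sigma$ be the complement of the zones in $\overline\Omega$. It is a subgraph of the arrangement formed by $\partial\Omega$ and fewer than $2^L$ polygons. Triangulate this arrangement without new vertices, and take the barycentric subdivision $\mathcal T_C$. It has $2^{O(L)}$ vertices, and its outer face has six edges.

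In $\mathcal T_C$, the vertices inside any bounded face of $\Sigma$ induce a connected graph. Also, an edge with both ends in $\Sigma$ lies in $\Sigma$. Choose a spanning tree of each component of $\Sigma$, and a spanning tree of the vertices inside each bounded face. Call the resulting spanning forest $F_C$. It has two properties.

- **(P1)** Every path of $F_C$, and every closed triangle of $\mathcal T_C$, meets at most one zone.
- **(P2)** Contracting the trees of $F_C$ in $\mathcal T_C$ gives a forest, once loops and parallel edges are ignored.

Property (P2) holds because the incidence graph between the components and the faces of a plane graph is a tree.

Now take all lines bounding pieces, all lines $v=u$, and all lines supporting edges of the triangulations $\mathcal T_C$. A *library point* is a vertex of their arrangement or the centroid of three such vertices. A *library segment* joins two library points. A **primitive** is a library segment or a path in some $F_C$. There are polynomially many primitives, and the algorithm can list them.

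### The separator lemma

**Lemma 5.** Fix $C$ and its zones. Let $A$ and $K$ be disjoint sets of tiles, and let $E\subseteq A$. Suppose every tile of $A\setminus E$ lies in a zone, and each zone contains weight at most $B$ of these tiles.

Then there are a set $H\subseteq A\cup K$ of at most $k$ tiles, and at most $k$ disjoint open polygonal sets $U_a\subseteq\Omega$ whose closures cover $\Omega$, with the following properties.

1. Each $\partial U_a$ is the mod-2 sum of a list of primitives. These lists have total length at most $k$.
2. Each listed primitive either meets at most one zone, or is a **spoke**: a library segment in the closure of a tile of $H$.
3. We have
$$\sum_a w(\{\Delta\in A\setminus H:\Delta\cap\partial U_a\ne\emptyset\})\le(\varepsilon/L)\,w(E)+kB .$$
 At most $\varepsilon|K|$ tiles of $K\setminus H$ meet $\bigcup_a\partial U_a$.
4. Each $U_a$ contains tiles of $A\setminus H$ of total weight at most $w(A)/2+B$, and contains at most $|K|/2$ tiles of $K\setminus H$.

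*Proof.* **Sampling.** Let $\delta=c_1\varepsilon^2/L^3$ for a small absolute constant $c_1$. Choose a representative point in each tile, and locate it using our shifting convention. Consider three kinds of ranges:

- the tiles meeting a path of $F_C$;
- the tiles meeting a segment;
- the tiles whose representative lies in a triangle.

There are $2^{O(L)}$ ranges of the first kind, and the third kind has bounded VC-dimension.

The second kind also has bounded VC-dimension. Shrink any $d$ tiles to disjoint compact convex sets, preserving finitely many prescribed incidences. Each pair has at most four common tangents, so lines meet the sets in only $d^{O(1)}$ different ordered sequences. A segment meets an interval of one such sequence.

By (F2), there is a sample of $s=O(L/\delta)$ tiles containing $\delta$-nets for all three kinds, both for $E$ with its weights and for $K$ with unit weights. We take $s\ge1$ to be an upper bound on the sample size. Thus:

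$(*)$ A range containing no sampled tile contains weight at most $\delta w(E)$ from $E$, and at most $\delta|K|$ tiles of $K$.

**A triangulation.** Overlay $\mathcal T_C$ with the boundaries of the sampled tiles, and erase everything inside these tiles. Call the vertices on their boundaries *anchors*. Inside each sampled tile choose a library point as its *center*, and join it by spokes to all anchors of that tile. Triangulate the remaining bounded faces without new vertices, obtaining a graph $\mathcal G$.

Every edge of $\mathcal G$ is a library segment. Every edge other than a spoke avoids the open sampled tiles and lies in a closed triangle of $\mathcal T_C$.

**A forest.** Build a rooted spanning forest $F$ of $\mathcal G$ as follows.

- Every center is a root, and every anchor is attached by one spoke.
- If a tree of $F_C$ meets a closed sampled tile, attach its surviving non-anchor vertices by breadth-first search from its anchors, using the surviving parts of that tree.
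- Keep every other tree of $F_C$, with an arbitrary root.

The path from any vertex to its root consists of at most three primitives: a path of $F_C$, one further edge, and one spoke. Only the spoke can meet a sampled tile.

Consider the plane multigraph $\mathcal G/F$. An edge of $\mathcal G$ between two kept trees is an edge of $\mathcal T_C$. By (P2), deleting the at most $s$ vertices corresponding to centers therefore leaves a forest, up to loops and parallel edges. A $g\times g$ grid has $\lfloor g/2\rfloor^2$ disjoint cycles. So (F4) shows that $\mathcal G/F$ has treewidth $O(\sqrt s)$, and so does its dual $D$.

The graph $D$ is connected. Its vertices are the faces of $\mathcal G$, and its edges correspond to the edges of $\mathcal G$ outside $F$. Its maximum degree is at most six.

**The parts.** Weight the faces of $\mathcal G$ in two ways: by the weight of the representatives from $A$, and by the number of representatives from $K$. By (F4), we can remove $O(\sqrt s)$ vertices of $D$, including the outer face, so that every remaining component has at most half of each total.

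Each remaining component defines one part $U_a$, the interior of the union of its closed triangles. Each removed triangle is also a part. Since $D$ is connected and has bounded degree, there are $O(\sqrt s)$ parts. Their boundaries contain $O(\sqrt s)$ edges outside $F$ in total.

For a part $U$, list every edge of $\partial U$ outside $F$, together with the root paths of its two ends. The mod-2 sum of this list differs from $\partial U$ by a subgraph of $F$ in which only roots can have odd degree. Each tree has one root, while a tree with an edge has at least two leaves. So this subgraph is empty.

The lists contain $O(\sqrt s)$ primitives in total. We may therefore take $k=\Theta(\sqrt{L/\delta})=\Theta(L^2/\varepsilon)$, and choosing $c_1$ small gives $k\delta\le\varepsilon/L$. Let $H$ consist of the sampled tiles with a listed spoke. This proves (1), and (P1) gives (2).

No tile outside $H$ meets a listed spoke. By $(*)$ and (P1), every other listed primitive meets weight at most $\delta w(E)+B$ from $A$, and at most $\delta|K|$ tiles of $K$. Summing over the lists proves (3).

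Property (4) holds for components by the choice of separator. A removed triangle inside a sampled tile contains no tile. Any other removed triangle contains no sampled representative and lies in one zone, so $(*)$ gives (4) for it. ∎

## 5. The algorithm

The *parity set* of a list of primitives consists of the points whose upward vertical ray, starting at the shifted projection, crosses the list an odd number of times. In Lemma 5, the points lying over any union of parts form the parity set of at most $k$ primitives.

Let $\mathcal F$ contain the empty set, the subset of $X'$ covered by each single object, and every subset of $X'$ defined by a conjunction of the following conditions:

- the point lies over a specified cell;
- it lies over a specified component of a cell with at most two library segments removed;
- it belongs to each of at most $L$ specified parity sets, each of at most $k$ primitives;
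- it is covered by none of at most $4k$ specified objects.

The family $\mathcal F$ has size $n^{O(Lk)}$ and can be listed in that time.

For each $Z\in\mathcal F$ we store a cover. Initially it is the cheaper of $\mathcal A(Z)$ and the best cover by at most one object, if there is one. Then, for $O(mk)$ rounds, we try all applications of the following two rules and keep any improvement.

- **Union.** If $Z\subseteq Z_1\cup Z_2$ with $Z_1,Z_2\in\mathcal F$, combine the stored covers of $Z_1$ and $Z_2$.
- **Split.** Choose a cell over which all of $Z$ lies, and remove at most $k+2$ library segments from it. Partition $Z$ according to the resulting components. If every class belongs to $\mathcal F$, combine their stored covers.

Output $N$ together with the stored cover of $X'$, taking the best result over the hierarchies of Lemma 4. The output is always feasible, and the running time is as claimed in Proposition 2. It remains to exhibit a cheap derivation.

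## 6. Analysis

### An ideal recursion

A **state** $(R,A,K)$ consists of an open polygonal set $R$ and a partition of the tiles meeting $R$ into *unpaid* tiles $A$ and *paid* tiles $K$. To *restrict* a state to $R'\subseteq R$, keep the tiles meeting $R'$. Tiles are never clipped, and states with empty regions are dropped.

Start with $R=\Omega$ and all tiles unpaid, and perform steps $i=0,\dots,m-1$. At the start of step $i$, every state will satisfy
$$R\subseteq C_i\text{ for some level-}i\text{ cell }C_i,\qquad w(A)\le W_i,\qquad |K|\le3k. \tag{2}$$
In particular, (T2) shows that all tiles of $A$ lie inside $C_i$.

Call a level-$j$ cell **overfull** if the tiles of weight at most $W_j$ inside it have total weight greater than $\Lambda'W_j$. Initially, the overfull cells are **marked**. Step $i$ applies the following operations to each state.

**Operation 1 (stop).** If $C_i$ is marked, the state stops.

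**Operation 2 (split).** Remove from $C_i$ all spokes used by the state's ancestors at steps up to $i-L$. Restrict the state to each resulting component.

**Operation 3 (cut).** Do this for each resulting state with $w(A)>W_{i+1}$. Call a tile of $A$ *exposed* if it weighs more than $W_{i+L}$ or lies in an overfull level-$(i+L)$ cell. Apply Lemma 5 to $C_i$, with $E$ the set of exposed tiles and $B=\Lambda'W_{i+L}$. Its hypothesis holds by (T2). Pay for the tiles of $H\cap A$, move them to $K$, and restrict the state to each $R\cap U_a$.

Let $\Gamma$ consist of the spokes of this cut and of all ancestral cuts. Mark each level-$(i+L)$ descendant $C'$ of $C_i$ such that

- (a) its zone meets a listed primitive of this cut that is not a spoke; or
- (b) some component of $C'\setminus\bigcup\Gamma$ borders three distinct edges of the arrangement of $\Gamma$.

Here a set *borders* an edge if its boundary contains a subsegment of that edge of positive length.

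**Operation 4 (descend).** Restrict each resulting state to the children of $C_i$.

We check (2). At a cut, (1) gives
$$kB\le(\varepsilon/m)W_{i+1}\le(\varepsilon/m)\,w(A). \tag{3}$$
By Lemma 5, each child has unpaid weight at most $(\frac12+3\varepsilon)w(A)\le W_{i+1}$. It has at most $k+(\frac12+\varepsilon)|K|\le3k$ paid tiles. Thus (2) is maintained. Since $W_m<1$, a state surviving all the steps has no unpaid tiles.

### Old cuts can be forgotten

Follow one branch of the recursion. Let $G_i$ be the component it chooses in Operation 2 of step $i$. Let $U^j$ be the part it chooses at step $j$, with $U^j=\Omega$ if no cut occurs there or if $j<0$. Put $C_{-1}=G_{-1}=\Omega$.

**Lemma 6.** The set $G_i$ is a component of $C_i$ with at most two spokes removed, each used at a step up to $i-L$. After Operation 2, the region is
$$G_i\cap\bigcap_{i-L<j<i}U^j .$$
Moreover, Operation 2 can be performed by removing at most $k+2$ spokes from $C_i$.

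*Proof.* We use induction on $i$. Before Operation 2, the region lies in $C_i\cap G_{i-1}$. The set $G_{i-1}$ is a component of $C_{i-1}$ whether we remove all spokes up to step $i-1-L$ or only its two defining spokes.

So the components relevant to Operation 2 are those of $C_i\cap G_{i-1}$ with the spokes of step $i-L$ removed. They are also components of $C_i$ with those spokes and the two defining spokes removed. This proves the last assertion and shows that $G_i\subseteq G_{i-1}$. If no cut occurred at step $i-L$, it proves the other assertions too.

Suppose a cut did occur at step $i-L$. The cell $C_i$ is unmarked, since the state has not stopped. By rule (b), $G_i$ borders at most two edges of the spoke arrangement. Every point of $\partial G_i\cap C_i$ lies on a closed edge that $G_i$ borders. Hence two spokes contain $\partial G_i\cap C_i$, and $G_i$ is a component of $C_i$ with just these removed.

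By rule (a), $\partial U^{i-L}$ meets $C_i$ only in spokes, so it avoids $G_i$. The set $G_i$ is connected and meets $U^{i-L}$, so it lies inside $U^{i-L}$. We may therefore drop $U^{i-L}$ from the description of the region. ∎

Let $\Pi$ be the total weight paid in Operation 3. Let $\Psi$ be the sum of $w(A)$ over all stopped states. Both sums count multiplicities.

**Lemma 7.** The algorithm finds a cover of $X'$ of weight at most $\Pi+(1+\beta)\Psi$.

*Proof.* Let $Z(R,K)$ be the set of points of $X'$ that lie over $R$ and are not covered by the object of any tile in $K$. By (2) and Lemma 6, this set belongs to $\mathcal F$ at every stage. By (T3), the objects of $A$ cover it. So its initial stored cover costs at most $(1+\beta)w(A)$, and it is empty if $A$ is empty.

Operation 2 is an application of Split, by Lemma 6. Operation 4 is an application of Union.

For Operation 3, use Union to separate the parts one at a time. The intermediate unions of parts are parity sets of at most $k$ primitives. Before separating the parts, use Union to buy the objects of $H\cap A$ one at a time, so that each is paid for once. At most $4k$ objects are excluded at any moment.

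Dropping tiles from $K$ only enlarges $Z(R,K)$, which Union also permits. The whole derivation has depth $O(mk)$. ∎

### Few tiles are duplicated

**Lemma 8.** The total $T=\Pi+\Psi$ is at most $(1+5\varepsilon)\mathrm{OPT}$.

*Proof.* Every unpaid copy of a tile is eventually paid for or reaches a stopped state, possibly after further duplication. Let $n_\Delta$ be the number of these final occurrences of a tile $\Delta$, so that $T=\sum_\Delta n_\Delta w(\Delta)$. At any one stage, $\Delta$ is unpaid in at most $n_\Delta$ states.

Operation 2 duplicates no unpaid tile. Such a tile is connected and lies in $C_i$. It also avoids all ancestral spokes, since they lie in the closures of other tiles. Operation 4 duplicates no unpaid tile, by (T2) and the bound $w(A)\le W_{i+1}$.

In Operation 3, a tile passed to several children meets the boundary of each of their parts. By Lemma 5 and (3), one cut adds weight at most
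$$(\varepsilon/L)\,w(E)+(\varepsilon/m)\,w(A).$$

We claim that each tile $\Delta$ is exposed in at most $2L$ steps. Exposure because of its weight requires $W_{i+L}<w(\Delta)\le W_i$, which holds for at most $L$ values of $i$. For the other kind of exposure, let $j$ be the first level at which $\Delta$ lies in an overfull cell. Such exposure requires $i\ge j-L$. It also requires $i<j$, because every state in which $\Delta$ is unpaid stops by step $j$. This proves the claim.

Summing over all cuts and using (T1),
$$T\le(1+\varepsilon)\mathrm{OPT}+\frac{\varepsilon}{L}\,2LT+\frac{\varepsilon}{m}\,mT .$$
Hence $T\le\frac{1+\varepsilon}{1-3\varepsilon}\mathrm{OPT}\le(1+5\varepsilon)\mathrm{OPT}$. ∎

### A constant fraction is paid for directly

**Lemma 9.** $\Pi\ge\bigl(\frac1{2c_0}-\varepsilon\bigr)\mathrm{OPT}$.

*Proof.* We first show that
$$\sum_{j<m}\ \sum_{C\text{ marked at level }j}y_j(C)\le Y/2. \tag{4}$$

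By (T1), level $j$ has at most $2\mathrm{OPT}/(\Lambda'W_j)$ overfull cells. By (H2), the overfull cells of all levels contribute at most $2m\Lambda\,\mathrm{OPT}/\Lambda'\le Y/4$.

Now consider one cut at step $i$. Rule (a) marks at most $k$ cells. For rule (b), note that $|\Gamma|\le mk$, so its arrangement has $O((mk)^2)$ edges. The components considered in rule (b), over all $C'$, are disjoint connected open sets avoiding these edges. If three of them bordered the same three edges, we would obtain a plane drawing of $K_{3,3}$. So each triple of edges accounts for at most two components, and the cut marks $O((mk)^6)$ cells.

There are at most $T/W_{i+1}$ cuts at step $i$, and $T\le2c_0Y$ by Lemma 8. By (H2) and (1), the cells marked by cuts contribute at most
$$\sum_{i<m}\frac{2c_0Y}{W_{i+1}}\cdot O((mk)^6)\cdot\Lambda W_{i+L}\le Y/4 .$$
This proves (4).

Take $p\in X'$, let $\Delta$ be the tile it lies over, and follow the branch whose regions $p$ lies over. Either $\Delta$ is paid for on this branch, or the branch stops at some step $i$ with $\Delta$ unpaid. In the latter case $y_p\le w(\Delta)\le W_i$, and $p$ lies over a marked level-$i$ cell. So $y_p$ is counted in (4).

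It follows that $N$ and the objects of the paid tiles cover points of total dual value at least $Y/2$. Dual feasibility gives $w(N)+\Pi\ge Y/2$. Now apply (H3) and $Y\ge\mathrm{OPT}/c_0$. ∎

*Proof of Proposition 2.* By Lemmas 7–9, the output weighs at most
$$\begin{aligned}
w(N)+(1+\beta)T-\beta\Pi
&\le\Bigl[\varepsilon+(1+\beta)(1+5\varepsilon)-\beta\Bigl(\frac1{2c_0}-\varepsilon\Bigr)\Bigr]\mathrm{OPT}\\
&=\Bigl[1+6\varepsilon+\beta\Bigl(1+6\varepsilon-\frac1{2c_0}\Bigr)\Bigr]\mathrm{OPT}.
\end{aligned}$$
Since $6\varepsilon\le1/(4c_0)$, this is the required ratio. ∎
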